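\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\EK}{E_{K_\sigma}}
\newcommand{\pf}{\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\smallskip}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}

\title{ERGODIC BANACH LATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\em
We prove a conjecture of V. Ferenczi: if a normalized unconditional basis is not equivalent to the unit vector basis of $c_0$ or $l_p$, then $E_0$ Borel reduces to permutative equivalence between its normalized disjointly supported sequences. In fact every $K_\sigma$ equivalence relation does. It follows that a Banach lattice which is not lattice isomorphic to an $L_p(\mu)$ or to an AM-space has a continuum of sublattices, no two of which are lattice isomorphic. The companion conjecture about successive blocks is false.}
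\end{abstract}

How many different sequences of disjointly supported vectors must an unconditional basis carry? In $c_0$ and $l_p$ all such normalized sequences are equivalent, and by M. Zippin's theorem \cite{Z} this happens for no other basis. As an unconditional basis has no preferred order, it is natural to count up to {\em permutative equivalence}, that is, equivalence after a permutation of the terms. This amounts to counting the sublattices spanned by these sequences up to lattice isomorphism. J. Bourgain, P. Casazza, J. Lindenstrauss and L. Tzafriri \cite{BCLT} showed that a single permutative class still forces the basis to be that of $c_0$ or $l_p$. V. Ferenczi \cite{F} conjectured that every other unconditional basis has a continuum of classes, and that these cannot even be classified by real numbers. We shall prove this conjecture. Its precise form uses the following notion, for which we refer to \cite{K}.

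\begin{defi}
Let $E$ and $F$ be equivalence relations on standard Borel spaces. Then $E$ Borel reduces to $F$ if some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)Ff(y)$ for all $x,y$.
\end{defi}

Two relations will serve as benchmarks. The first is $E_0$, eventual equality on $2^\N$. It has a continuum of classes and does not reduce to equality on $\R$. The second, $\EK$, is defined on $\prod_{k\geq1}\{0,\ldots,k\}$ by
$$\alpha\,\EK\,\beta\iff \sup_k|\alpha_k-\beta_k|<\infty.$$
C. Rosendal \cite{R2} proved that every $K_\sigma$ equivalence relation reduces to it. In particular $E_0$ does, and, by \cite{KL}, $\EK$ does not reduce to the orbit relation of any Borel action of a Polish group.

\bigskip

For equivalence without permutations, the dichotomy between $c_0$ or $l_p$ and a reduction of $E_0$ is due to Ferenczi and Rosendal \cite{FR1}. Permutations make the problem harder, since a finite piece of one sequence may be matched with vectors scattered throughout the other. On the class of all unconditional bases, permutative equivalence is a complete analytic equivalence relation \cite{FLR}.

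The closest result to ours is in \cite{F}. Suppose that $E_0$ does not reduce to permutative equivalence between disjointly supported sequences of $X$. Ferenczi shows that for some $p$, the space $X$ satisfies an upper $p$-estimate and every normalized block sequence has a subsequence equivalent to the basis of $l_p$ (of $c_0$ if $p=\infty$). The lower $p$-estimate was missing. He obtained it for shrinking bases, by duality, under the additional assumption that $E_0$ does not reduce on the disjointly supported sequences of $X^*$ either. To our knowledge the conjecture has remained open since.

One step of our proof for $E_0$ uses the Baire category method of Ferenczi and Rosendal's paper on ergodic Banach spaces \cite{FR2}, see also \cite{R1}. Either $E_0$ reduces, or one class is large in the sense of category, and then there is a uniform constant and any finite configuration may be prescribed. In our setting this says that the finite pieces of every disjoint sequence recur in all its tails (Proposition \ref{category}). We then construct sequences which do not recur. Proposition \ref{spreading} deals with spreading structures other than $l_p$. Like the first step of Proposition \ref{girth}, it uses vectors of the form $u+tv$, a device taken from \cite{F}. The main new point is the rest of Proposition \ref{girth}. From a failure of the lower estimate it produces finite families which are far from $l_p^n$, although all their small subfamilies are close to it. The model here is the construction of hypergraphs of large girth and large chromatic number \cite{NR}.

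The conjecture follows (Theorem \ref{main}). We then raise the lower bound from $E_0$ to $\EK$ (Theorem \ref{ksigma}) and pass to arbitrary Banach lattices (Theorem \ref{lattices}). Finally we show that disjoint supports cannot be replaced by successive ones (Proposition \ref{blocks}).

\bigskip

Scalars are real. Up to Theorem \ref{ksigma}, $X$ is a Banach space with a normalized unconditional basis $e=(e_n)$, which after renorming we take to be $1$-unconditional. When $p=\infty$, the basis of $l_p$ means that of $c_0$. A {\em family} is a finite or infinite system $x=(x_i)_{i\in I}$ of non-zero, finitely supported vectors with pairwise disjoint supports, and $x_H=(x_i)_{i\in H}$ for $H\subset I$. An infinite family is a {\em disjoint sequence}. The normalized disjoint sequences form a Borel subset $dsb(X)$ of $X^\N$, on which permutative equivalence is analytic. A seminormalized family is equivalent to its normalization, and we shall often leave it to be normalized.

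Two non-negative numbers are {\em $K$-close} if each is at most $K$ times the other. Families $x$ and $y$ are {\em $K$-equivalent} if $\|\sum a_ix_i\|$ and $\|\sum a_iy_i\|$ are $K$-close for all finitely supported $a$. We say that $x$ {\em $K$-embeds} into $y$ if $x$ is $K$-equivalent to $(y_{\pi(i)})$ for some injection $\pi$. If $\pi$ is a bijection, they are $K$-permutatively equivalent. Given successive finite sets of integers $F_1<F_2<\ldots$, a {\em transversal} is a subset of their union which meets each of them in at most one point.

\begin{defi}
A disjoint sequence $y$ is recurrent if there is a constant $K$ such that $(y_i)_{i\leq n}$ $K$-embeds into $(y_i)_{i>N}$ for all $n$ and $N$.
\end{defi}

The next proposition is a variant of the dichotomies in \cite{FR2} and \cite{R1}, and its proof follows theirs.

\begin{prop}\label{category}
Let $y\in dsb(X)$. Either $y$ is recurrent, or $E_0$ Borel reduces to permutative equivalence between subsequences of $y$.
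\end{prop}

\pf For infinite $A,B\subset\N$ write $A\approx B$ if $y_A$ and $y_B$ are permutatively equivalent. This is an analytic subset of $2^\N\times2^\N$, so it has the Baire property.

Suppose first that it is meagre. By the usual description of residual subsets of a product of finite sets, there are successive intervals $J_n$ and sets $a_n^0,a_n^1\subset J_n$ with the following property: $A\not\approx B$ whenever $A\cap J_n=a_n^0$ and $B\cap J_n=a_n^1$ for infinitely many $n$. Discarding some intervals and lengthening the others, we may arrange that $|a_n^0|=|a_n^1|>0$. Put $A_\alpha=\bigcup_na_n^{\alpha(n)}$ for $\alpha\in2^\N$. If $\alpha E_0\beta$, then $y_{A_\alpha}$ and $y_{A_\beta}$ differ in finitely many terms, so $A_\alpha\approx A_\beta$. If not, then up to exchanging $\alpha$ and $\beta$ we have $(\alpha(n),\beta(n))=(0,1)$ infinitely often, so $A_\alpha\not\approx A_\beta$. This is the required reduction.

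Suppose now that $\approx$ is non-meagre. By the Kuratowski--Ulam theorem the class of some $A_0$ is non-meagre. So for some $K$, the analytic set $\mathcal A$ of those $A$ for which $y_A$ is $K$-permutatively equivalent to $y_{A_0}$ is non-meagre. It is then residual in a basic open set, determined by the first $q$ coordinates, say. Given $n,N>q$, we can therefore find $A\in\mathcal A$ containing $(q,n]$ and $B\in\mathcal A$ disjoint from $(q,N]$. Then $y_{(q,n]}$ $K^2$-embeds into $y_B$, and at most $q$ of its terms are sent into $[1,N]$. Send these terms, together with $y_1,\ldots,y_q$, to unused indices beyond $N$. The exceptional terms contribute at most $2q\|a\|_\infty$ to either norm, and both norms dominate $\|a\|_\infty$. Hence $(y_i)_{i\leq n}$ $(K^2+2q)$-embeds into $(y_i)_{i>N}$. \pff

\bigskip

A {\em spreading norm} is a norm $s$ on $c_{00}$ for which the unit vector basis is normalized, $1$-unconditional and $1$-equivalent to its subsequences. We write $s^n$ for its first $n$ unit vectors. We call $s$ {\em representable} if for every $n$ some normalized family in $X$ is $2$-equivalent to $s^n$. At most $N$ members of a family meet $[1,N]$, so such copies of $s^n$ may be found arbitrarily far out. By Krivine's theorem \cite{Kr}, some $l_p$, $1\leq p\leq\infty$, is block finitely representable on $e$, so that the norm of $l_p$ is representable. {\em We fix such a $p$.}

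For a family $x$, put
$$U(x)=\sup_{a\neq0}\frac{\|\sum a_ix_i\|}{\|a\|_p},\qquad L(x)=\sup_{a\neq0}\frac{\|a\|_p}{\|\sum a_ix_i\|},$$
where $a$ is finitely supported. So $x$ is $C$-equivalent to the basis of $l_p$, or of $l_p^n$, exactly when $U(x),L(x)\leq C$. Let $\rho$ be $U$ or $L$. Then $\rho$ does not depend on the order of the terms, and takes $K$-close values on $K$-equivalent families. By $1$-unconditionality it is monotone and subadditive:
$$\rho(x_H)\leq\rho(x_{H\cup H'})\leq\rho(x_H)+\rho(x_{H'}).$$
In particular, removing $N$ members from a normalized family lowers $\rho$ by at most $N$.

We need the following form of the Brunel--Sucheston construction of spreading models \cite{BS}.

\begin{lemm}\label{transversal}
Let $x\in dsb(X)$ and let $\cU$ be a free ultrafilter on $\N$. Then
$$s(a_1,\ldots,a_n)=\lim_{i_1,\cU}\cdots\lim_{i_n,\cU}\Big\|\sum_{j\leq n}a_jx_{i_j}\Big\|$$
is a representable spreading norm. Moreover, one can build finite sets $F_1<F_2<\ldots$ as follows. At step $k$ we name an integer $n_k$, we are given a set $S_k\in\cU$, and we pick any non-empty finite $F_k\subset S_k$ after $F_{k-1}$. Whatever our choices, if $H$ is a transversal of $(F_m)_{m\geq k}$ with $|H|\leq n_k$, then $x_H$ is $2$-equivalent to $s^{|H|}$.
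\end{lemm}

\pf It is clear that $s$ is a spreading norm. Fix $n$. For $r\leq n$ and $i_1<\ldots<i_r$, let $s_{i_1\ldots i_r}$ be the norm on $\R^n$ obtained by taking only the limits in $i_{r+1},\ldots,i_n$. Call the tuple {\em $n$-good} if this norm is pointwise $2^{r/n}$-close to $s$. The empty tuple is $n$-good. All these norms lie between those of $l_\infty^n$ and $l_1^n$. So $s_{i_1\ldots i_ri}$ tends to $s_{i_1\ldots i_r}$ along $\cU$, uniformly on the unit sphere of $l_1^n$. Consequently, if $r<n$ and the tuple is $n$-good, the set of $i$ which extend it to an $n$-good tuple belongs to $\cU$.

Let $S_k$ be the intersection of these sets, over all $l\leq k$ and all $n_l$-good transversals of $F_l,\ldots,F_{k-1}$ with fewer than $n_l$ points. This is a finite intersection. By induction, every transversal $H$ of $(F_m)_{m\geq l}$ with $|H|\leq n_l$ is $n_l$-good. Taking the last $n_l-|H|$ coefficients to be zero, we see that $x_H$ is $2$-equivalent to $s^{|H|}$. In particular $s$ is representable. \pff

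Several of our sequences will have the following form. Let $F_1<F_2<\ldots$ be finite sets, and put $N_k=|F_1|+\ldots+|F_k|$, $N_0=0$. Let $u_i,v_i$, $i\in\bigcup F_k$, be normalized vectors which together form a family, and let $0<t_k\leq2^{-k}$. For $\alpha\in\prod_k\{0,\ldots,k\}$ define the {\em mixture} $z^\alpha$ by
$$z_i^\alpha=u_i+2^{\alpha_k}t_kv_i\qquad(i\in F_k).$$
Its terms have norm between $1$ and $2$, and depend continuously on $\alpha$. If $\alpha\,\EK\,\beta$, then $z^\alpha$ and $z^\beta$ are equivalent, by unconditionality. We shall also use repeatedly that
\begin{equation}\label{small}
(u_i+\theta_iv_i)_{i\in H}\ \mbox{ is $2$-equivalent to }u_H\quad\mbox{if }0\leq\theta_i\leq1/|H|\mbox{ for }i\in H.
\end{equation}
Indeed, in that case $\|\sum a_i\theta_iv_i\|\leq\|a\|_\infty\leq\|\sum a_iu_i\|$.

\begin{prop}\label{spreading}
Suppose that some representable spreading norm $s$ is not equivalent to the norm of $l_p$. Then there are mixtures $z^\alpha$ and integers $m_k$, with $|F_k|=N_{k-1}+m_k+m_k^2$, such that the following hold.

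(i) For every $K$, all large enough $k$, and all $\alpha,\beta$, no subfamily of $z^\alpha_{F_k}$ with $m_k^2$ members $K$-embeds into the restriction of $z^\beta$ to $\bigcup_{m>k}F_m$.

(ii) If $H,H'\subset F_k$ have $m_k$ elements and $z^\alpha_H$ $K$-embeds into $z^\beta_{H'}$, then $2^{|\alpha_k-\beta_k|}\leq16K$.

In particular, by (i), no $z^\alpha$ is recurrent.
\end{prop}

\pf One of the sequences $L(s^n)$, $U(s^n)$ tends to infinity. In the first case let $(\rho,\sigma,\tau)=(L,s,\|\cdot\|_p)$, and otherwise let $(\rho,\sigma,\tau)=(U,\|\cdot\|_p,s)$. For $0\leq t\leq1$ consider the spreading norm $\sigma_t=\max(\sigma,t\tau)$, and put $r_t(n)=\rho(\sigma_t^n)$. Thus
\begin{equation}\label{profile}
r_t(n)=\min\big(L(s^n),1/t\big)\ \mbox{ if }\rho=L,\qquad r_t(n)=\max\big(1,tU(s^n)\big)\ \mbox{ if }\rho=U.
\end{equation}
Note that $r_t(n)=r_0(n)$ when $t\leq1/n$, because then $t\tau\leq\sigma$ on $\R^n$.

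Partition $\N$ into successive intervals $I_n$ with $|I_n|=n$. Choose normalized vectors $u_i,v_i$, all disjointly supported, so that $u_{I_n}$ is $2$-equivalent to $\sigma^n$ and $v_{I_n}$ to $\tau^n$. The sets $A$ with $\sup_n|A\cap I_n|<\infty$ form a proper ideal containing the finite sets. Let $\cU$ be an ultrafilter containing none of them. Let $s'$ be the norm given by Lemma \ref{transversal} for $u$ and $\cU$, and put $r'(n)=\rho(s'^{\,n})$.

At step $k$ of that lemma we name $n_k=k+N_{k-1}$. We put $t_k=2^{-k}/n_k$ and choose $m_k\geq k$ with $\rho(s^{m_k})\geq k/t_k$. By the choice of $\cU$ we can pick $F_k\subset S_k$, of the required cardinality, inside a single interval $I_n$. This defines the mixtures. By (\ref{profile}), for $t_k\leq t\leq2^kt_k$:

\smallskip
(a) $r_t(m_k)$ equals $1/t$ if $\rho=L$, and $tU(s^{m_k})$ if $\rho=U$;

(b) one of $r_t(m_k)$, $r_0(m_k)$ is at least $k$ times the other.
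\smallskip

If $H\subset F_k$ and $t=2^{\alpha_k}t_k$, then $z_H^\alpha$ is $4$-equivalent to $\sigma_t^{|H|}$, so $\rho(z^\alpha_H)$ is $4$-close to $r_t(|H|)$. Together with (a), this proves (ii).

Now let $G\subset\bigcup_{m>k}F_m$ with $|G|\leq N_k$. By (\ref{small}), $z^\beta_G$ is $2$-equivalent to $u_G$. So $\rho(z_G^\beta)$ is $4$-close to $r_0(|G|)$ if $G$ lies in a single $F_m$. It is $4$-close to $r'(|G|)$ if $G$ is a transversal.

Suppose that (i) fails for some $K$ and infinitely many $k$, with $\alpha$ and $\beta$ depending on $k$. Put $t=2^{\alpha_k}t_k$. Among the $m_k^2$ indices in the range of the embedding, either $m_k$ lie in a single $F_m$, or $m_k$ form a transversal. In the first case $r_t(m_k)$ and $r_0(m_k)$ are $16K$-close, which by (b) is impossible for $k>16K$. So for infinitely many $k$ the second case occurs, and, restricting the embedding further, we obtain that
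\begin{equation}\label{close}
r_t(n)\mbox{ and }r'(n)\mbox{ are $16K$-close for all }n\leq m_k.
\end{equation}
For $n\leq k$ we have $t\leq1/n$, so that $r_t(n)=r_0(n)$. Letting $k$ tend to infinity in (\ref{close}), we see that $r_0(n)$ and $r'(n)$ are $16K$-close for every $n$. By (\ref{close}) again, $r_t(m_k)$ and $r_0(m_k)$ are $(16K)^2$-close for infinitely many $k$. This contradicts (b). \pff

\bigskip

The other obstruction to recurrence is a lattice analogue of being asymptotically Hilbertian without being Hilbertian, a property which R. Anisca \cite{A} used to reduce $E_0$ to isomorphism.

\begin{defi}
A disjoint sequence $y$ is locally $l_p$ if there is a constant $C$ such that for every $n$ there is an $N$ for which $U(y_H),L(y_H)\leq C$ whenever $H\subset(N,\infty)$ and $|H|\leq n$.
\end{defi}

If $y$ is locally $l_p$ and recurrent, with constants $C$ and $K$, then $U$ and $L$ are at most $KC$ on its initial segments. So $y$ is then equivalent to the basis of $l_p$.

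\begin{prop}\label{girth}
Suppose that every representable spreading norm is equivalent to the norm of $l_p$, but that $e$ is not equivalent to the basis of $l_p$. Then some $y\in dsb(X)$ is locally $l_p$ and is not equivalent to the basis of $l_p$.
\end{prop}

\pf We begin with a consequence of the hypothesis. Apply Lemma \ref{transversal} to $e$ and any free ultrafilter, naming $n_k=k$. Then $e_T$ is locally $l_p$ for every infinite transversal $T$ of the resulting sets $F_k$. In particular $e$ has a subsequence $u$ which is locally $l_p$.

\smallskip
{\em The upper estimate.} Suppose that $U$ is unbounded on finite normalized families. It is then unbounded on those supported beyond any given integer. So we may choose in turn, each beyond everything chosen before, a finite normalized family $v^k$ with $U(v^k)\geq k^2$ and a subfamily $u^k$ of $u$ of the same size. Let $y$ be the concatenation of the families $(u_i^k+v_i^k/k)_i$. By (\ref{small}), $y$ is locally $l_p$, while $U(y)\geq k$ for all $k$. We are done in this case, and may assume from now on that for some $M$,
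\begin{equation}\label{upper}
\Big\|\sum x_i\Big\|\leq M\big\|(\|x_i\|)_i\big\|_p\quad\mbox{for all finite families }x.
\end{equation}
It follows that $L(e)=\infty$, and hence that $p<\infty$.

\smallskip
{\em Cells.} The sets $A$ with $L(e_A)<\infty$ form a proper ideal containing the finite sets. Fix an ultrafilter $\cU$ containing none of them.

Suppose that there are a constant $D$ and sets $T_1\supset T_2\supset\ldots$ in $\cU$ such that $L(e_H)\leq D$ whenever $H\subset T_n$ and $|H|\leq n$. Choose successive finite sets $A_n\subset T_n$ with $L(e_{A_n})\geq n$. Then the subsequence of $e$ indexed by $\bigcup A_n$ is as required.

We may therefore assume that for every $d\in\N$ there is an $n=n(d)$ such that each $T\in\cU$ contains a set $H$ with $|H|=n$ and $L(e_H)>2d$. We claim that there is a single non-negative vector $a=a^d\in\R^n$, with $\|a\|_p=1$, such that each $T\in\cU$ contains integers $i_1<\ldots<i_n$ with
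\begin{equation}\label{cell}
\Big\|\sum_{j\leq n}a_je_{i_j}\Big\|\leq1/d.
\end{equation}
Indeed, take a finite $1/(2d)$-net, for the $l_1$-distance, of the positive part of the unit sphere of $l_p^n$. If each point of the net failed on some member of $\cU$, then the intersection of these members could contain no $H$ as above. We call a set $\{i_1<\ldots<i_n\}$ satisfying (\ref{cell}) a {\em $d$-cell}.

Apply Lemma \ref{transversal} to $e$ and $\cU$, naming $n_k=k$ and choosing each $F_k$ to be a cell, in such a way that for every $d$ infinitely many $F_k$ are $d$-cells. We identify the points of the compact space $\prod_kF_k$ with infinite transversals $T$. Each $e_T$ is locally $l_p$, so we are done unless $L(e_T)<\infty$ for all of them. In that case the closed sets $\{T:L(e_T)\leq C\}$, $C\in\N$, cover $\prod_kF_k$. By Baire's theorem one of them contains a basic open set, determined by the first $q$ coordinates, say. Any $T$ can be moved into this open set by changing $q$ points. So with $C_0=C+q$,
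\begin{equation}\label{lower}
L(e_H)\leq C_0\quad\mbox{for every transversal $H$ of }(F_k).
\end{equation}

\smallskip
{\em Amalgamating the cells.} Fix $d$ for the moment, and put $n=n(d)$, $a=a^d$ and $m=2nd$. Let $\Phi_d$ be the set of injections from $\{1,\ldots,n\}$ into $\{1,\ldots,m\}$, and let $r=|\Phi_d|$. To each $\varphi\in\Phi_d$ assign one of the $d$-cells $F_k$, which we write as $\{i(\varphi,1)<\ldots<i(\varphi,n)\}$. We use different cells for different pairs $(d,\varphi)$. For $1\leq l\leq m$ define
$$g_l^d=\Big(\frac mr\Big)^{1/p}\sum_{(\varphi,j):\ \varphi(j)=l}a_j\,e_{i(\varphi,j)}.$$
The vectors $g^d_l$, for all $d$ and $l$, are disjointly supported. Given $j$ and $l$, exactly $r/m$ injections satisfy $\varphi(j)=l$, so the coefficients of $g_l^d$ have $l_p$-norm $1$. Since each $\varphi$ is injective, the support of $g_l^d$ is a transversal. By (\ref{upper}) and (\ref{lower}), $1/C_0\leq\|g_l^d\|\leq M$. Let $g$ be the sequence of all the $g_l^d$, listed by increasing $d$. Then $U(g)\leq M^2$.

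Summing over $l$ reassembles the cells, so by (\ref{upper}) and (\ref{cell}),
$$\Big\|\sum_{l\leq m}g_l^d\Big\|=\Big(\frac mr\Big)^{1/p}\Big\|\sum_{\varphi\in\Phi_d}\sum_{j\leq n}a_je_{i(\varphi,j)}\Big\|\leq\frac{Mm^{1/p}}d.$$
Thus $L(g)\geq d/M$ for every $d$, and $g$ is not equivalent to the basis of $l_p$.

It remains to see that $g$ is locally $l_p$. Let $H$ be a set of at most $N$ pairs $(d,l)$, all with $d\geq N$. For $(d,l)\in H$, obtain $h^d_l$ from $g_l^d$ by deleting the terms $(\varphi,j)$ for which the range of $\varphi$ contains some $l'\neq l$ with $(d,l')\in H$. For fixed $j$, the proportion of the injections with $\varphi(j)=l$ which are deleted is at most
$$\frac{(n-1)(N-1)}{m-1}\leq\frac12.$$
So the coefficients of $h_l^d$ have $l_p$-norm at least $2^{-1/p}$. Furthermore a cell meets the support of at most one of the vectors $h^d_l$, $(d,l)\in H$, and does so in at most one point. The union of these supports is therefore a transversal, and (\ref{lower}) gives, for all scalars $b=(b_{d,l})$,
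$$\Big\|\sum_Hb_{d,l}\,g_l^d\Big\|\geq\Big\|\sum_Hb_{d,l}\,h_l^d\Big\|\geq\frac{\|b\|_p}{2C_0}.$$
So $L(g_H)\leq2C_0$, and the normalization of $g$ is the required sequence. \pff

We can now prove the conjecture. Condition (ii) below is a weakening of Zippin's perfect homogeneity in which no two sequences are compared with each other.

\begin{theo}\label{main}
Let $X$ have a normalized unconditional basis. The following are equivalent.

(i) $E_0$ does not Borel reduce to permutative equivalence on $dsb(X)$.

(ii) Every normalized disjoint sequence in $X$ is recurrent.

(iii) The basis is equivalent to the unit vector basis of $c_0$ or of some $l_p$, $1\leq p<\infty$.
\end{theo}

\pf By Proposition \ref{category}, (i) implies (ii). Assume (ii). By Proposition \ref{spreading}, every representable spreading norm is equivalent to that of $l_p$. Moreover every normalized disjoint sequence which is locally $l_p$, being recurrent, is equivalent to the basis of $l_p$. So (iii) follows from Proposition \ref{girth}. Finally, under (iii) there is only one class. \pff

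\bigskip

The category dichotomy of Proposition \ref{category} yields only $E_0$. But the sequences we have built fail to recur in a quantitative way, and this gives more.

\begin{lemm}\label{local}
If some $y\in dsb(X)$ is locally $l_p$ and not equivalent to the basis of $l_p$, then $\EK$ Borel reduces to permutative equivalence on $dsb(X)$.
\end{lemm}

\pf Let $C\geq1$ be the constant in the definition, and let $\rho$ be one of $U,L$ with $\rho(y)=\infty$. We define mixtures by induction. At step $k$, put $R_k=k(N_{k-1}+1)$ and $t_k=2^{-k}/R_k$. Go beyond all terms of $y$ already used, and so far out that $U,L\leq C$ on all subfamilies of the remaining tail with at most $N_{k-1}$ members. In this tail choose a finite subfamily $x^k$ with $\rho(x^k)\geq R_k/t_k$. Still further out choose a subfamily $w^k$ of the same size with $U(w^k),L(w^k)\leq C$. Index both by a set $F_k>F_{k-1}$. On $F_k$ let $(u,v)=(x^k,w^k)$ if $\rho=L$, and $(u,v)=(w^k,x^k)$ if $\rho=U$.

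Let $t=2^{\alpha_k}t_k$. If $\rho=L$, then $L(z^\alpha_{F_k})\leq C/t$ because of the terms $tw^k_i$. Testing on a vector which witnesses $L(x^k)$ gives $L(z^\alpha_{F_k})\geq1/(t_k+Ct)$. If $\rho=U$, then $tU(x^k)\leq U(z^\alpha_{F_k})\leq C+tU(x^k)$. So in the two cases respectively,
\begin{equation}\label{value}
\rho(z^\alpha_{F_k})\ \mbox{ is $2C$-close to }\ 1/t\ \mbox{ or to }\ tU(x^k),
\end{equation}
and in both cases $\rho(z^\alpha_{F_k})\geq R_k/(2C)$.

Suppose that $z^\alpha$ and $z^\beta$ are $K$-permutatively equivalent. Split the image of $F_k$ into its parts before $F_k$, inside $F_k$ and after $F_k$. On the first part $\rho\leq2N_{k-1}$. On the last part $\rho\leq2C$, by (\ref{small}) and the choice made at step $k+1$. By subadditivity,
$$\rho(z^\alpha_{F_k})\leq K\rho(z^\beta_{F_k})+2KC(N_{k-1}+1).$$
For $k\geq8KC^2$ the last term is at most half of the left hand side, so $\rho(z^\alpha_{F_k})\leq2K\rho(z^\beta_{F_k})$. The same holds with $\alpha$ and $\beta$ exchanged. By (\ref{value}), $2^{|\alpha_k-\beta_k|}\leq8KC^2$ for these $k$, and so $\alpha\,\EK\,\beta$. The converse holds for all mixtures. \pff

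\begin{theo}\label{ksigma}
Let $X$ have a normalized unconditional basis which is not equivalent to the unit vector basis of $c_0$ or of any $l_p$. Then $\EK$ Borel reduces to permutative equivalence on $dsb(X)$.
\end{theo}

\pf If every representable spreading norm is equivalent to that of $l_p$, apply Proposition \ref{girth} and Lemma \ref{local}. Otherwise consider the mixtures of Proposition \ref{spreading}, and suppose that $z^\alpha$ and $z^\beta$ are $K$-permutatively equivalent. At most $N_{k-1}$ points of $F_k$ are sent to earlier sets. By (i), for large $k$, fewer than $m_k^2$ are sent to later ones. So at least $m_k$ stay in $F_k$, and (ii) gives $2^{|\alpha_k-\beta_k|}\leq16K$. Thus $\alpha\,\EK\,\beta$, and $\alpha\mapsto z^\alpha$ is a reduction. \pff

Ferenczi \cite{F} proved that a non-Hilbertian space with an unconditional basis has a continuum of permutatively inequivalent unconditional bases, either of subspaces or of quotients. We see that the first alternative always holds.

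\begin{coro}
If a Banach space contains a normalized unconditional basic sequence not equivalent to the basis of $l_2$, then $\EK$ Borel reduces to permutative equivalence between its normalized unconditional basic sequences.
\end{coro}

\pf Theorem \ref{ksigma} applies to the given sequence, unless that sequence is equivalent to the basis of $c_0$ or of $l_r$, $r\neq2$. In that case, by Dvoretzky's theorem, its span contains a copy of the corresponding sum of the spaces $l_2^n$. We apply Theorem \ref{ksigma} to the natural basis of this sum. \pff

\bigskip

From now on $X$ is an infinite dimensional Banach lattice, and families consist of pairwise disjoint positive vectors. We write $U_r$ and $L_r$ for the functionals $U$ and $L$ computed with the exponent $r$. The next lemma replaces the gliding hump.

\begin{lemm}\label{hump}
Let $\mathcal R$ consist of one or two functionals of the form $U_r$ or $L_r$, each unbounded on the finite normalized families of $X$. Then there is a normalized disjoint sequence on which every member of $\mathcal R$ is infinite.
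\end{lemm}

\pf For $f\geq0$ let $I_f$ be the ideal generated by $f$, and let $\rho(f)$ be the supremum of $\rho$ over the finite normalized families in $I_f$. Call $f$ {\em large} if $\rho(f)=\infty$ for all $\rho\in\mathcal R$. Large vectors exist, since any countable set lies in a principal ideal.

Observe that if $f'+f''\geq\delta f$ for some $\delta>0$, then $\rho(f)\leq2\rho(f')+2\rho(f'')$. Indeed, by Riesz decomposition each member of a normalized family in $I_f$ is the sum of a positive vector of $I_{f'}$ and one of $I_{f''}$. For $U_r$ use the triangle inequality. For $L_r$ use that one of the two pieces has norm at least $1/2$.

Let $f$ be large, $\rho\in\mathcal R$ and $R\geq1$. Take a finite normalized family in $I_f$ with $\rho\geq3(R+1)$. By subadditivity it can be cut into three parts, each with $\rho>R$. Let $x_1,x_2,x_3$ be the sums of these parts. If $\delta>0$ is small enough, each part still has $\rho>R$ after every member $x$ is replaced by the normalization of $(x-\delta f)^+$. The $j$-th part is then disjoint from $f_j=(\delta f-x_j)^+\in I_f$. For $j\neq l$,
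$$f_j+f_l\geq(\delta f-x_j\wedge x_l)^+=\delta f.$$
By the observation, each member of $\mathcal R$ is finite at no more than one of $f_1,f_2,f_3$. So some $f_j$ is large.

We have found in $I_f$ a large vector, and a finite normalized family disjoint from it with $\rho>R$. Repeat this inside the ideal of the new large vector, letting $R$ tend to infinity and $\rho$ alternate through $\mathcal R$. The union of the families obtained is the required sequence. \pff

We recall the classical fact that $X$ satisfies both an upper and a lower $p$-estimate if and only if it is lattice isomorphic to an $L_p(\mu)$, when $p<\infty$ (see \cite{LT}, Section 1.b), or to an AM-space, when $p=\infty$ (see \cite{MN}, Section 2.1).

\begin{theo}\label{lattices}
An infinite dimensional Banach lattice $X$ satisfies exactly one of the following.

(i) $X$ is lattice isomorphic to some $L_p(\mu)$, $1\leq p<\infty$, or to an AM-space.

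(ii) For some separable closed sublattice $Y$ of $X$, the relation $\EK$ Borel reduces to lattice isomorphism between the closed sublattices of $Y$ spanned by disjoint sequences.
\end{theo}

\pf A lattice isomorphism sends atoms to atoms. So two normalized disjoint sequences span lattice isomorphic sublattices if and only if they are permutatively equivalent. Under (i) all these sequences are equivalent, and (ii) fails.

Suppose that (ii) fails. Apply Theorem \ref{ksigma} to the span of a normalized disjoint sequence, replacing the vectors in the reduction by their moduli. We find that the sequence is equivalent to the basis of some $l_p$, $1\leq p\leq\infty$. If two exponents $p<q$ occurred, then for $p<r<q$ both $U_r$ and $L_r$ would be unbounded. Lemma \ref{hump} would give a sequence on which both are infinite, and such a sequence is equivalent to the basis of no $l_s$. So a single $p$ occurs. By Lemma \ref{hump} again, $U_p$ and $L_p$ are bounded on the finite normalized families, which gives (i). \pff

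Closed sublattices of $L_p(\mu)$ are again $L_p$-spaces, and the separable ones fall into countably many lattice isomorphism classes. Also, an order continuous AM-space is lattice isomorphic to some $c_0(\Gamma)$. Hence:

\begin{coro}
An infinite dimensional separable order continuous Banach lattice has, up to lattice isomorphism, either countably many closed sublattices or a continuum of them. The first case occurs exactly when it is lattice isomorphic to $c_0$ or to some $L_p(\mu)$.
\end{coro}

\bigskip

In the preprint version of \cite{F} it is also conjectured that, for any basis other than those of $c_0$ and $l_p$, the relation $E_0$ reduces to permutative equivalence between normalized sequences of {\em successive} blocks. A simple example shows that this is not so. We use the Cantor--Bernstein principle: two unconditional bases, each permutatively equivalent to a subsequence of the other, are permutatively equivalent (see \cite{W}).

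\begin{prop}\label{blocks}
Let $1\leq p,q<\infty$, $p\neq q$. The natural basis of $Z=(\sum_n\oplus\,l_q^n)_p$ has exactly two normalized block sequences up to permutative equivalence.
\end{prop}

\pf Let $y$ be a normalized block sequence. Let $A_n$ be the set of $i$ for which $y_i$ is supported in the summand $l_q^n$, and let $B$ be the set of the remaining indices. As the blocks are successive, each summand meets at most two of the $y_i$, $i\in B$. So $\|\sum a_iy_i\|$ is $3$-close to
$$\Big(\sum_n\|(a_i)_{i\in A_n}\|_q^p+\sum_{i\in B}|a_i|^p\Big)^{1/p}.$$
Thus $y$ is permutatively equivalent to the natural basis of $(\sum_j\oplus\,l_q^{k_j})_p$ for some integers $k_j\geq1$. If these are bounded, this is equivalent to the basis of $l_p$. If not, it is permutatively equivalent to the basis of $Z$, by the Cantor--Bernstein principle. Both classes occur, and they are distinct since $p\neq q$. \pff

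Nor can permutative equivalence be replaced in Theorem \ref{main} by isomorphism of the closed spans. For $p>2$, the disjoint sequences of $l_2\oplus l_p$ span H. Rosenthal's spaces $X_{p,w}$, and these fall into only four isomorphism classes \cite{Ro}.

Two questions remain. We do not know whether an unconditional basis with only countably many permutative classes of normalized block sequences must have a blocking which is a $c_0$- or $l_p$-sum of finite dimensional spaces, as in Proposition \ref{blocks}. And since all normalized disjoint sequences in an AM-space are equivalent, our method does not decide which AM-spaces have only countably many closed sublattices up to lattice isomorphism.

\begin{thebibliography}{BCLT}

\bibitem[A]{A} R. ANISCA, {\em The ergodicity of weak Hilbert spaces}, Proc. Amer. Math. Soc. {\bf 138} (2010), 1405--1413.

\bibitem[BCLT]{BCLT} J. BOURGAIN, P. CASAZZA, J. LINDENSTRAUSS and L. TZAFRIRI, {\em Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. {\bf 54} (1985), no. 322.

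\bibitem[BS]{BS} A. BRUNEL and L. SUCHESTON, {\em On B-convex Banach spaces}, Math. Systems Theory {\bf 7} (1974), 294--299.

\bibitem[F]{F} V. FERENCZI, {\em On the number of permutatively inequivalent basic sequences in a Banach space}, J. Funct. Anal. {\bf 238} (2006), 353--373; preprint version arXiv:math/0511170.

\bibitem[FLR]{FLR} V. FERENCZI, A. LOUVEAU and C. ROSENDAL, {\em The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. {\bf 79} (2009), 323--345.

\bibitem[FR1]{FR1} V. FERENCZI and C. ROSENDAL, {\em On the number of non-isomorphic subspaces of a Banach space}, Studia Math. {\bf 168} (2005), 203--216.

\bibitem[FR2]{FR2} V. FERENCZI and C. ROSENDAL, {\em Ergodic Banach spaces}, Adv. Math. {\bf 195} (2005), 259--282.

\bibitem[K]{K} A. KECHRIS, {\em Classical descriptive set theory}, Springer-Verlag, New York (1995).

\bibitem[KL]{KL} A. KECHRIS and A. LOUVEAU, {\em The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. {\bf 10} (1997), 215--242.

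\bibitem[Kr]{Kr} J.-L. KRIVINE, {\em Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. {\bf 104} (1976), 1--29.

\bibitem[LT]{LT} J. LINDENSTRAUSS and L. TZAFRIRI, {\em Classical Banach spaces II}, Springer-Verlag, Berlin (1979).

\bibitem[MN]{MN} P. MEYER-NIEBERG, {\em Banach lattices}, Springer-Verlag, Berlin (1991).

\bibitem[NR]{NR} J. NE\v{S}ET\v{R}IL and V. R\"ODL, {\em A short proof of the existence of highly chromatic hypergraphs without short cycles}, J. Combin. Theory Ser. B {\bf 27} (1979), 225--227.

\bibitem[R1]{R1} C. ROSENDAL, {\em Incomparable, non-isomorphic and minimal Banach spaces}, Fund. Math. {\bf 183} (2004), 253--274.

\bibitem[R2]{R2} C. ROSENDAL, {\em Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic {\bf 70} (2005), 1325--1340.

\bibitem[Ro]{Ro} H. ROSENTHAL, {\em On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. {\bf 8} (1970), 273--303.

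\bibitem[W]{W} P. WOJTASZCZYK, {\em Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces, II}, Israel J. Math. {\bf 97} (1997), 253--280.

\bibitem[Z]{Z} M. ZIPPIN, {\em On perfectly homogeneous bases in Banach spaces}, Israel J. Math. {\bf 4} (1966), 265--272.

\end{thebibliography}
\end{document}
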